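\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Tangent points and the matching problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matching pair for a Jordan curve consists of two non-constant analytic functions, one on each side of the curve, whose continuous boundary values are complex conjugates. Lazebnik, Paris\'e and Younsi showed that such a pair exists whenever the tangent points of the curve have zero length. Their proof rests on theorems of Bishop--Carleson--Garnett--Jones and of Browder--Wermer. We give a short proof that assumes neither theorem and uses only classical function theory. The main step is a pointwise lower bound for the derivative of the Riemann map in terms of the common part of the interior and exterior harmonic measures.
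\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A Jordan curve $\Gamma\subset\mC$ divides the Riemann sphere into a bounded domain $\Omega$ and a domain $\Omega^*$ containing $\infty$. We write $A(\Omega)$ for the analytic functions on $\Omega$ that extend continuously to $\Gamma$, and $A(\Omega^*)$ for the analytic functions on $\Omega^*$ that extend continuously to $\Gamma$ and vanish at $\infty$. In their work on the double layer potential, Ebenfelt, Khavinson and Shapiro \cite{EKS} posed the following problem.

\begin{problem}[Matching Problem]
Find $f\in A(\Omega)$ and $g\in A(\Omega^*)$, neither of them constant, with $f=\overline g$ on $\Gamma$.
\end{problem}

A solution $(f,g)$ is a \textit{matching pair}, and a curve that has one is \textit{MP-solvable}. The only examples in \cite{EKS}, credited there to Melnikov, are rational lemniscates, and the authors asked whether an MP-solvable curve must have some regularity. The answer came from the following theorem \cite[Theorem 1.3]{LPY}, in which $T_\Gamma$ is the set of points where $\Gamma$ has a tangent and $\cH^1$ is one-dimensional Hausdorff measure.

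\begin{theorem}[Lazebnik--Paris\'e--Younsi]
\label{main}
Every Jordan curve $\Gamma\subset\mC$ with $\cH^1(T_\Gamma)=0$ is MP-solvable.
\end{theorem}

Applied to known curves without tangents, this gives MP-solvable curves of every Hausdorff dimension in $[1,2]$; see \cite[Corollary 1.4]{LPY}.

The proof in \cite{LPY} uses conformal welding to join two earlier theorems, which carry the difficulty. The first, due to Bishop, Carleson, Garnett and Jones \cite{BCGJ}, says that $\cH^1(T_\Gamma)=0$ exactly when the harmonic measures $\omega$ and $\omega^*$ of the two sides are mutually singular. Its usual proof \cite[Chapter VI]{GM} separates cone points from twist points by McMillan's theorem \cite{McM}. It then compares harmonic measure with length on the cone points, and treats the twist points by a covering argument of Makarov \cite{Mak} and Pommerenke \cite{Pom86} together with the Ahlfors distortion estimate. The second theorem, due to Browder and Wermer \cite{BW}, produces a Dirichlet algebra from a singular homeomorphism of the circle. Bishop \cite{Bis} later gave constructive proofs of results of this kind.

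Our purpose is to prove Theorem \ref{main} directly, without assuming any of these results. We work with a single measure, the common part $\sigma=\min(\omega,\omega^*)$, and show the following.

\begin{theorem}
\label{common}
For every Jordan curve $\Gamma\subset\mC$, the measure $\sigma$ has two properties:
\begin{enumerate}
\item[(i)] there is a constant $C$ with $\sigma(B)\le C\diam B$ for all Borel sets $B\subset\Gamma$;
\item[(ii)] $\sigma$-almost every point of $\Gamma$ is a tangent point.
\end{enumerate}
\end{theorem}

If $\cH^1(T_\Gamma)=0$, then (i) and (ii) force $\sigma=0$, and one duality estimate yields a matching pair.

The simplification comes mainly from Lemma \ref{derivative}, which uses (i) to bound the derivative of the Riemann map from below by a function of the Poisson integral of $\sigma$. Its proof needs only Koebe's theorem and Chebyshev's inequality. Given this bound, the theorems of Fatou and Plessner lead straight to tangents. No twist points, covering lemmas, extremal length, welding or Dirichlet algebras are needed. The deepest result we quote is Plessner's theorem of 1927 on arbitrary analytic functions in the disk, on which the usual proof also depends.

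Several of the ideas are borrowed. The content of Theorem \ref{common} is known from \cite{BCGJ}, and only its proof is at issue here. Part (i) is a weak form of the Ahlfors--Beurling estimate $\omega(D)\omega^*(D)\le Cr^2$ for disks $D$ of radius $r$, which is also central in \cite{BCGJ}. We derive it from an exponential estimate that goes back to Beurling \cite{Beu}. The principle that a small derivative concentrates harmonic measure, and its use with Plessner's theorem, come from \cite{Mak,Pom86}. What we add is the pointwise form of this principle for $\sigma$. Finally, the use of duality and the F.~and M.~Riesz theorem is due to Browder and Wermer \cite{BW}; we recast it as a surjectivity statement on the curve itself.

Section \ref{sec2} fixes notation and states the classical theorems we use. Theorem \ref{common} is proved in Section \ref{sec3} and Theorem \ref{main} in Section \ref{sec4}. Section \ref{sec5} comments on the scope of the method.

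\section{Preliminaries}
\label{sec2}

\subsection{Notation}

Let $\mD$ be the open unit disk, $\mT$ its boundary, and $m$ the arclength measure on $\mT$ normalized to have mass one. The Poisson kernel is
$$
P_z(\zeta):=\frac{1-|z|^2}{|\zeta-z|^2}\le\frac{4}{1-|z|^2}\qquad(z\in\mD,\ \zeta\in\mT).
$$
A \textit{Stolz angle} at $\zeta\in\mT$ is an open triangle with one vertex at $\zeta$ and the other two in $\mD$. An \textit{angular limit} at $\zeta$ is a limit within every such triangle.

As in \cite{LPY}, a point $x\in\Gamma$ is a \textit{tangent point} if $(y-x)/|y-x|$ converges as $y\to x$ along each of the two arcs of $\Gamma$ ending at $x$, and the two limits are opposite.

\subsection{Conformal maps and harmonic measure}

After a translation, $0\in\Omega$. Fix conformal maps $F:\mD\to\Omega$ and $G:\mD\to\Omega^*$ with $F(0)=0$ and $G(0)=\infty$. By Carath\'eodory's theorem, both extend to homeomorphisms of the closures. The two harmonic measures are
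$$
\omega(B):=m(F^{-1}(B)),\qquad \omega^*(B):=m(G^{-1}(B))\qquad(B\subset\Gamma\text{ Borel}).
$$
Their \textit{common part} $\sigma$ is the measure whose density with respect to $\omega+\omega^*$ is the smaller of the densities of $\omega$ and $\omega^*$. Thus $\sigma\le\omega$ and $\sigma\le\omega^*$, and $\sigma=0$ if and only if $\omega\perp\omega^*$. Since $\sigma\le\omega$, there is a Borel function $\rho:\mT\to[0,1]$ with
$$
\sigma(B)=\int_{F^{-1}(B)}\rho\,dm .
$$

\subsection{Classical theorems}

We use the following textbook results.

\smallskip
\noindent\textit{Koebe} \cite[Corollary 1.4]{Pom92}. For $z\in\mD$ we have $\dist(F(z),\Gamma)\ge\frac14(1-|z|^2)|F'(z)|$.

\smallskip
\noindent\textit{Fatou} \cite[Chapter 11]{RCA}. The Poisson integral of a function $\rho\in L^1(m)$ has angular limit $\rho(\zeta)$ at almost every $\zeta\in\mT$.

\smallskip
\noindent\textit{Plessner} \cite{Ple}, \cite[Chapter 6]{Pom92}. Let $h$ be analytic in $\mD$. At almost every $\zeta\in\mT$, either $h$ has a finite angular limit, or $h$ maps every Stolz angle at $\zeta$ onto a dense subset of $\mC$.

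\smallskip
\noindent\textit{F.~and M.~Riesz} \cite[Theorem 17.13]{RCA}. If $\nu$ is a complex Borel measure on $\mT$ and $\int\zeta^n\,d\nu=0$ for all $n\ge1$, then $\nu\ll m$.

\smallskip
\noindent\textit{Banach} \cite[Theorem 4.13]{FA}. A bounded linear map $S$ between Banach spaces is onto if its adjoint satisfies $\|S^*\mu\|\ge\|\mu\|$ for all $\mu$.

\section{The common part of the harmonic measures}
\label{sec3}

Here we prove Theorem \ref{common}. The curve $\Gamma$ is arbitrary throughout this section.

\subsection{Linear growth}

We begin with Beurling's estimate, in a form that follows from Parseval's identity.

\begin{lemma}
\label{beurling}
Let $v$ be real and continuous on $\overline\mD$, locally Lipschitz in $\mD$, and zero for $|z|\le1/e$. Suppose that $v=L>0$ on a Borel set $E\subset\mT$ and that $\iint_\mD|\nabla v|^2\le\pi L$. Then $m(E)\le e^{2-L}$.
\end{lemma}

\begin{proof}
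Put $c_n(r):=\int v(r\zeta)\zeta^{-n}\,dm(\zeta)$ and $\langle n\rangle:=\max(1,|n|)$. Then
$$
\frac L2\ge\frac1{2\pi}\iint_\mD|\nabla v|^2
=\sum_{n\in\mZ}\int_{1/e}^1\Big(r|c_n'|^2+\frac{n^2}{r}|c_n|^2\Big)dr
\ge\sum_{n\in\mZ}\langle n\rangle|c_n(1)|^2 .
$$
Indeed, $c_n(1/e)=0$. For $n\ne0$ the integrand is at least $|n|(|c_n|^2)'$, and for $n=0$ we use Cauchy--Schwarz and $\int_{1/e}^1dr/r=1$.

We may assume $s:=m(E)>0$. The Fourier coefficients $a_n$ of $\mathbf 1_E/s$ satisfy $|a_n|\le1$ and $\sum|a_n|^2=1/s$. Hence
$$
\sum_{n\in\mZ}\frac{|a_n|^2}{\langle n\rangle}\le\sum_{|n|\le1/s}\frac1{\langle n\rangle}+s\sum_{|n|>1/s}|a_n|^2\le4+2\log\frac1s .
$$
Since $L=s^{-1}\int_Ev\,dm=\sum c_n(1)\overline{a_n}$, Cauchy--Schwarz gives $L^2\le L\,(2+\log(1/s))$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{common}(i)]
Let $R>0$ be the distance from $\Gamma$ to the union of the images of $\{|z|\le1/e\}$ under $F$ and $G$, and put $C:=e^2/R$. Given $x\in B$ and $r>\diam B$, it suffices to show that $\sigma(B)\le Cr$. This is trivial if $r\ge R$. Otherwise set
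$$
L:=\log\frac Rr,\qquad u(y):=\min\Big(L,\ \log^+\frac R{|y-x|}\Big).
$$
Then $u=L$ on $B$ and $\iint_\mC|\nabla u|^2=2\pi L$. As $\Omega$ and $\Omega^*$ are disjoint, one of them carries at most half of this integral. The Dirichlet integral is conformally invariant, so Lemma \ref{beurling} applies to $u\circ F$ or to $u\circ G$. Therefore
$$
\sigma(B)\le\min(\omega(B),\omega^*(B))\le e^{2-L}=Cr. \qedhere
$$
\end{proof}

\subsection{A lower bound for the derivative}

The next inequality is the key step. The constant $C$ is the one just obtained.

\begin{lemma}
\label{derivative}
Let $z\in\mD$ and suppose that $p:=\int\rho P_z\,dm>0$. Then
$$
|F'(z)|\ge\frac{p}{4C}\,16^{-1/p}.
$$
\end{lemma}

\begin{proof}
Put $\delta:=\frac14(1-|z|^2)|F'(z)|$ and
$$
Q(w):=\frac{F(w)-F(z)}{\delta}\cdot\frac{1-\overline zw}{w-z}.
$$
This function is analytic in $\mD$, is continuous and zero-free on $\overline\mD$, and has $|Q(z)|=4$. On $\mT$ we have $|Q|=|F-F(z)|/\delta\ge1$ by Koebe's theorem. So $\log|Q|$ is non-negative on $\mT$, and its mean with respect to the probability measure $P_z\,dm$ is $\log4$.

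By Chebyshev's inequality, the complement of $E:=\{\zeta\in\mT:|Q(\zeta)|\le16^{1/p}\}$ has measure at most $p/2$ for $P_z\,dm$. Moreover $\diam F(E)\le2\cdot16^{1/p}\delta$. Using $\rho\le1$ and then Theorem \ref{common}(i), we obtain
$$
\frac p2\le\int_E\rho P_z\,dm\le\frac{4\,\sigma(F(E))}{1-|z|^2}\le\frac{8C\,16^{1/p}\,\delta}{1-|z|^2}=2C\,16^{1/p}|F'(z)|. \qedhere
$$
\end{proof}

\begin{corollary}
\label{angular}
For $\sigma$-almost every $x\in\Gamma$, the derivatives $F'$ and $G'$ have finite non-zero angular limits at $F^{-1}(x)$ and $G^{-1}(x)$ respectively.
\end{corollary}

\begin{proof}
By Fatou's theorem and Lemma \ref{derivative}, at almost every $\zeta$ with $\rho(\zeta)>0$ the real part of $\log F'$ is bounded below in a Stolz angle. This excludes the second alternative in Plessner's theorem, so $\log F'$ has a finite angular limit at almost every such $\zeta$. This proves the assertion about $F'$.

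The inversion $y\mapsto1/y$ exchanges the two sides of the curve. It replaces the pair $(F,G)$ by $(1/G,1/F)$ and carries $\sigma$ to the common part for the new curve. The assertion therefore holds for $(1/G)'$, and hence for $G'=-G^2\,(1/G)'$.
\end{proof}

\subsection{Tangent points}

It remains to check that angular derivatives on both sides give a tangent.

\begin{proof}[Proof of Theorem \ref{common}(ii)]
Let $x=F(\zeta)$ be a point as in Corollary \ref{angular}, and let $\lambda\ne0$ be the angular limit of $F'$ at $\zeta$. Integrating $F'$ along segments from $\zeta$ gives
$$
\frac{F(\zeta-t\zeta w)-x}{t}\longrightarrow-\lambda\zeta w\qquad(t\to0^+),
$$
uniformly on compact subsets of $\{\Re w>0\}$. By Rouch\'e's theorem, every compact subset $K$ of the half-plane $H:=\{-\lambda\zeta w:\Re w>0\}$ satisfies $x+tK\subset\Omega$ for all small $t>0$. In the same way, $G$ gives a half-plane $H^*$ with this property for $\Omega^*$. The two half-planes are disjoint because $\Omega$ and $\Omega^*$ are. After a rigid motion we may thus assume that $x=0$, that $H$ is the upper half-plane, and that $H^*$ is the lower one.

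Taking for $K$ closed arcs of $\mT\setminus\{\pm1\}$, we see that $y/|y|$ can accumulate only at $\pm1$ as $y\to0$ in $\Gamma$. By connectedness, it converges along each of the two arcs of $\Gamma$ ending at $0$. Suppose that the two limits are equal, say to $1$. Then for small $t$ the semicircle $\{|y|=t,\ \Re y\le0\}$ misses $\Gamma$, although it joins $it\in\Omega$ to $-it\in\Omega^*$. This is impossible, so the limits are opposite and $x\in T_\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec4}

Consider the following subspaces of $C(\Gamma)$, both closed by the maximum principle:
$$
X:=\{f|_\Gamma: f\in A(\Omega),\ f(0)=0\},\qquad Y:=\{\overline g|_\Gamma: g\in A(\Omega^*)\}.
$$

\begin{proposition}
\label{sum}
If $\omega\perp\omega^*$, then $X+Y=C(\Gamma)$.
\end{proposition}

\begin{proof}
Let $\mu$ be a complex Borel measure on $\Gamma$, and let $\|\mu\|_X$ and $\|\mu\|_Y$ be its norms as a functional on $X$ and on $Y$. By the Hahn--Banach and Riesz representation theorems, there are measures $\alpha$ and $\beta$ with $\|\alpha\|=\|\mu\|_X$ and $\|\beta\|=\|\mu\|_Y$ such that $\mu-\alpha$ annihilates $X$ and $\mu-\beta$ annihilates $Y$.

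The space $X$ contains all positive powers of $F^{-1}$, and $Y$ contains all positive powers of $\overline{G^{-1}}$. The F.~and M.~Riesz theorem, applied to $\mu-\alpha$ and $\overline{\mu-\beta}$ after pulling back to $\mT$, gives $\mu-\alpha\ll\omega$ and $\mu-\beta\ll\omega^*$.

Choose a Borel set $B$ with $\omega(B)=\omega^*(\Gamma\setminus B)=0$. Then $\mu$ agrees with $\alpha$ on $B$ and with $\beta$ on $\Gamma\setminus B$, so
$$
\|\mu\|\le\|\alpha\|+\|\beta\|=\|\mu\|_X+\|\mu\|_Y .
$$
The right side equals $\|S^*\mu\|$, where $S:X\times Y\to C(\Gamma)$ is addition and $X\times Y$ has the maximum norm. By Banach's theorem, $S$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $\varepsilon>0$, cover $T_\Gamma$ by countably many closed sets $B_j\subset\Gamma$ with $\sum\diam B_j<\varepsilon$. By Theorem \ref{common},
$$
\sigma(\Gamma)\le\sum_j\sigma(B_j)\le C\varepsilon .
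$$
Hence $\sigma=0$, that is, $\omega\perp\omega^*$. By Proposition \ref{sum} we can write $1=f_0+\overline g$ on $\Gamma$, where $f_0\in A(\Omega)$, $f_0(0)=0$ and $g\in A(\Omega^*)$. Put $f:=1-f_0$. Then
$$
f=\overline g\ \text{ on }\Gamma,\qquad f(0)=1,\qquad g(\infty)=0 .
$$
If either function were constant, the maximum principle would make both constant, giving $1=0$. So $(f,g)$ is a matching pair.
\end{proof}

\section{Conclusion and open problems}
\label{sec5}

The hypothesis on tangents was used only to show that $\sigma=0$. For an arbitrary Jordan curve, the same covering gives $\sigma(\Gamma)\le C\,\cH^1(T_\Gamma)$, with the explicit constant $C=e^2/R$ of Section \ref{sec3}.

The method gives no information on matching pairs when $\sigma\ne0$. In that case a curve may be MP-solvable, as a circle is, or fail to be, as a square does \cite[Theorem 1.6]{LPY}. In particular, we do not address the question from \cite[Section 7]{LPY} of whether rational lemniscates are the only analytic MP-solvable curves.

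\begin{thebibliography}{99}

\bibitem{Beu}
A.~Beurling.
\newblock {\em \'Etudes sur un probl\`eme de majoration}.
\newblock Thesis, Uppsala, 1933.

\bibitem{Bis}
C.~J. Bishop.
\newblock Constructing continuous functions holomorphic off a curve.
\newblock {\em J. Funct. Anal.}, 82:113--137, 1989.

\bibitem{BCGJ}
C.~J. Bishop, L.~Carleson, J.~B. Garnett, and P.~W. Jones.
\newblock Harmonic measures supported on curves.
\newblock {\em Pacific J. Math.}, 138(2):233--236, 1989.

\bibitem{BW}
A.~Browder and J.~Wermer.
\newblock A method for constructing Dirichlet algebras.
\newblock {\em Proc. Amer. Math. Soc.}, 15:546--552, 1964.

\bibitem{EKS}
P.~Ebenfelt, D.~Khavinson, and H.~S. Shapiro.
\newblock An inverse problem for the double layer potential.
\newblock {\em Comput. Methods Funct. Theory}, 1(2):387--401, 2001.

\bibitem{GM}
J.~B. Garnett and D.~E. Marshall.
\newblock {\em Harmonic measure}.
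\newblock Cambridge University Press, Cambridge, 2005.

\bibitem{LPY}
K.~Lazebnik, P.-O. Paris\'e, and M.~Younsi.
\newblock Rational lemniscates and the matching problem.
\newblock arXiv:2507.03547, 2025.

\bibitem{Mak}
N.~G. Makarov.
\newblock On the distortion of boundary sets under conformal mappings.
\newblock {\em Proc. London Math. Soc. (3)}, 51:369--384, 1985.

\bibitem{McM}
J.~E. McMillan.
\newblock Boundary behavior of a conformal mapping.
\newblock {\em Acta Math.}, 123:43--67, 1969.

\bibitem{Ple}
A.~Plessner.
\newblock \"Uber das Verhalten analytischer Funktionen am Rande ihres Definitionsbereiches.
\newblock {\em J. Reine Angew. Math.}, 158:219--227, 1927.

\bibitem{Pom86}
Ch.~Pommerenke.
\newblock On conformal mapping and linear measure.
\newblock {\em J. Analyse Math.}, 46:231--238, 1986.

\bibitem{Pom92}
Ch.~Pommerenke.
\newblock {\em Boundary behaviour of conformal maps}.
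\newblock Springer-Verlag, Berlin, 1992.

\bibitem{RCA}
W.~Rudin.
\newblock {\em Real and complex analysis}.
\newblock McGraw-Hill, New York, third edition, 1987.

\bibitem{FA}
W.~Rudin.
\newblock {\em Functional analysis}.
\newblock McGraw-Hill, New York, second edition, 1991.

\end{thebibliography}

\end{document}
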